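\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\AC}{\mathtt{AC}}
\newcommand{\OPT}{\mathtt{OPT}}
\newcommand{\FR}{\mathrm{FR}}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cmin}{\underline{c}}
\newcommand{\eps}{\varepsilon}

\title{Tight Guarantees for Matching Platforms with Multi-Channel Traffic and Heterogeneous Conversion Probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a matching platform with multi-channel traffic, some visitors follow recommendations while others go straight to one listing. Manshadi, Rodilitz, Saban and Suresh showed that if the latter can fill a fraction $\beta>1/e$ of all capacity, then no online algorithm has a competitive ratio above $1+\beta\ln\beta$. This ratio is known to be attainable when sign-ups are deterministic. For arbitrary conversion probabilities, the best known guarantee was $\max\{\beta,1-1/e\}$. We close this gap for large capacities. First, an algorithm tuned to the single number $\beta$ attains $1+\beta\ln\beta$ for arbitrary conversion probabilities. Second, tuning is necessary: once conversion probabilities can differ across listings, no algorithm is optimal at two values of $\beta$ in $(1/e,1)$. Third, we determine the exact competitive ratio of the untuned Adaptive Capacity algorithm for every $\beta$ and every degree of heterogeneity. We prove that no online algorithm that keeps the classical $1-1/e$ guarantee does better than it at any $\beta$.
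\end{abstract}

\section{Introduction}

A matching platform steers only part of its demand. On a volunteering site, \emph{internal traffic} browses the platform and sees what it recommends, whereas \emph{external traffic} follows an outside link to one opportunity. Each opportunity needs a limited number of volunteers. A recommendation is therefore wasted if external traffic would have filled the same place later.

\citet{MRSS} introduced a model of this problem. They measured performance as a function of the \emph{effective fraction of external traffic} (EFET) $\beta$, the share of total capacity that external traffic can fill, and proved that no online algorithm has a competitive ratio above
\[
U(\beta)=\begin{cases}1-1/e,&\beta\le 1/e,\\ 1+\beta\ln\beta,&\beta>1/e.\end{cases}
\]
When sign-ups are deterministic, their Adaptive Capacity ($\AC$) algorithm attains $U(\beta)$ for large capacities, and a randomized algorithm of \citet{UdwAd} attains it for all capacities. Neither algorithm needs to know $\beta$.

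Less is known when a volunteer is more likely to sign up for some opportunities than for others. Let $\sigma$ bound the ratio between any two positive conversion probabilities of one volunteer. The main result of \citet[Theorem~3]{MRSS} is a lower bound for $\AC$ that deteriorates as $\sigma$ grows. For $\sigma\ge e-1$ and large capacities it equals $\max\{\beta,1-1/e\}$. They showed that $\AC$ does no better at $\beta=1-1/e$ when $\sigma$ is unbounded. This leaves a basic question: \emph{what is the best possible guarantee under heterogeneous conversion probabilities, and can it be attained without knowing $\beta$?}

\subsection{Our Contributions}

We answer both parts of this question for large capacities.

\medskip\noindent\textbf{The optimal ratio for every $\beta$:}
We shift the trade-off function of $\AC$ to obtain a family of algorithms $\AC_\gamma$. With $\gamma=\max\{\beta,1/e\}$ and minimum capacity $\cmin$, the competitive ratio is at least $\frac{\cmin}{\cmin+1}U(\beta)$, with no assumption on the conversion probabilities (Theorem~\ref{thm:tuned}). Hence $U(\beta)$ is the optimal asymptotic ratio for every $\sigma$.

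\medskip\noindent\textbf{The exact ratio of $\AC$:}
We find the asymptotic ratio of $\AC$ for all $\beta$ and $\sigma$, and that of $\AC_\gamma$ for all $\beta\ge\gamma$ (Theorem~\ref{thm:lower} and Corollary~\ref{cor:exact}). The answer is expressed through a linear delay equation. For $\AC$, it exceeds $1-1/e$ at $\beta=1-1/e$ whenever $\sigma$ is finite.

\medskip\noindent\textbf{The cost of not knowing $\beta$:}
Our main technical result is an upper bound for arbitrary online algorithms. Any algorithm that is $(1-1/e)$-competitive in the absence of external traffic is no better than $\AC$ at any $\beta$ (Theorem~\ref{thm:rigid}). Moreover, for every $\sigma>1$, an algorithm that is optimal at one EFET in $(1/e,1)$ is optimal at no other EFET below $1$ (Theorem~\ref{thm:two}).

\section{Related Work}

\noindent\textbf{Online Matching:}
The ratio $1-1/e$ and the triangular hard instance go back to \citet{KVV} and \citet{KP}. The exponential trade-off function is due to \citet{MSVV}; see \citet{BJN} for a primal-dual analysis and \citet{GNR} for stochastic choices. Our lower bounds use pseudo-rewards in the style of \citet{GIU}, as does the analysis of \citet{MRSS}. Shifted exponential functions also arise when the online algorithm has more capacity than the benchmark \citep{KU}; our shift is in the opposite direction. For unit capacities and arbitrary probabilities, the optimal ratio is unknown even at $\beta=0$, where \citet{UdwArb} recently obtained $0.591$.

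\medskip\noindent\textbf{Multi-Channel Traffic:}
The model, the adaptive fill rate and the bound $U$ are from \citet{MRSS}. The cutoff $\ln(1/\beta)$ appears in their dual solution for deterministic sign-ups, and Theorem~\ref{thm:tuned} builds it into the algorithm. The case $\sigma=1$ of our analysis of $\AC$ can also be deduced from their deterministic result by the coupling of \citet{UdwRed}. Our contribution concerns $\sigma>1$.

\medskip\noindent\textbf{Uniqueness and Simultaneous Guarantees:}
\citet{LTXZZ} proved that, up to scaling, the exponential function is the only trade-off function with which Balance is $(1-1/e)$-competitive for vertex-weighted matching. Their instances and Example~1 of \citet{MRSS} present a given rule with near-ties, and we borrow that device. The new difficulty in Theorem~\ref{thm:rigid} is that the algorithm may randomize and use the whole history. Conflicts between two guarantees have also been studied for adversarial and random arrival orders \citep{MOZ} and for allocation with unreliable estimates \citep{MNS}.

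\section{Model}

We work in the model of \citet{MRSS}. Opportunities $i\in[n]$ have known positive integer capacities $c_i$, and $\cmin=\min_i c_i$. Volunteers arrive one at a time, in a sequence that is fixed in advance and unknown to the platform.

\medskip\noindent\textbf{Volunteer dynamics:}
An external volunteer signs up for one targeted opportunity. An internal volunteer $t$ reveals conversion probabilities $\mu_{i,t}\in[0,1]$. The platform then recommends one opportunity $j$, and the volunteer signs up for it independently with probability $\mu_{j,t}$. The platform may also recommend nothing, which we treat as an option with conversion probability $0$.

\medskip\noindent\textbf{Objective:}
The value $\pi(\mathcal I)$ of a possibly randomized online algorithm $\pi$ on an instance $\mathcal I$ is the expectation of $\sum_i\min\{c_i,\text{ number of sign-ups for }i\}$. The benchmark $\OPT(\mathcal I)$ is the best value of a policy that knows the arrival sequence but not the future sign-up decisions.

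\medskip\noindent\textbf{Performance metric:}
Let $E_i$ be the smaller of $c_i$ and the number of external volunteers targeting $i$. The EFET is $\beta=\sum_iE_i/\sum_ic_i$. The \emph{maximum conversion probability ratio} (MCPR) is the largest ratio $\mu_{i,t}/\mu_{j,t}$ with $\mu_{j,t}>0$.

\begin{defn}[Asymptotic Competitive Ratio]
For rational $\beta\in[0,1]$ and $\sigma\in[1,\infty]$, let
\[
\CR(\pi,\beta,\sigma)=\lim_{c\to\infty}\ \inf\left\{\frac{\pi(\mathcal I)}{\OPT(\mathcal I)}:\ \mathcal I\text{ has EFET }\beta,\ \text{MCPR}\le\sigma,\ \cmin\ge c,\ \OPT(\mathcal I)>0\right\}.
\]
\end{defn}

The choice $\sigma=\infty$ places no restriction on the probabilities. Any EFET that appears as an argument of $\CR$ is understood to be rational. The only earlier result that our proofs use is Theorem~1 of \citet{MRSS}: for every online algorithm $\pi$ and all $\beta$ and $\sigma$,
\begin{equation}\label{eq:known}
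\CR(\pi,\beta,\sigma)\le U(\beta).
\end{equation}

\section{Results}\label{sec:results}

Section~\ref{sec:warm} treats a platform that knows the EFET. Section~\ref{sec:general} removes this knowledge, and Section~\ref{sec:disc} interprets the results.

\subsection{Warm-up: The EFET Is Known}\label{sec:warm}

Suppose that $I_i$ internal and $X_i$ external sign-ups have filled capacity of opportunity $i$ so far. Its \emph{fill rate} is $\FR_i=I_i/(c_i-X_i)$, and we set $\FR_i=1$ once $i$ is full. Fill rates never decrease.

\begin{defn}[The Algorithm $\AC_\gamma$]
For $\gamma\in[1/e,1)$, let $\psi_\gamma(y)=(1-\gamma e^y)^+$. To each internal volunteer $t$, the algorithm $\AC_\gamma$ recommends an opportunity that maximizes $\mu_{i,t}\,\psi_\gamma(\FR_i)$. Ties are broken arbitrarily, and if the maximum is $0$ it may recommend nothing.
\end{defn}

The original algorithm is $\AC=\AC_{1/e}$. In general, an opportunity loses all priority when its fill rate reaches $y^*=\ln(1/\gamma)$. Let
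\[
L_\gamma(\beta)=1-\gamma+\beta(1+\ln\gamma)
\]
be the tangent to $U$ at $\gamma$.

\begin{thm}[Optimal Ratio for Arbitrary Conversion Probabilities]\label{thm:tuned}
On every instance $\mathcal I$ with EFET $\beta$,
\[
\AC_\gamma(\mathcal I)\ \ge\ \frac{\cmin}{\cmin+1}\,L_\gamma(\beta)\,\OPT(\mathcal I).
\]
In particular, if $\beta<1$ and $\gamma=\max\{\beta,1/e\}$, then $\CR(\AC_\gamma,\beta,\sigma)=U(\beta)$ for every $\sigma\in[1,\infty]$.
\end{thm}

At $\beta=1$ every algorithm is optimal. We prove Theorem~\ref{thm:tuned} in Section~\ref{sec:lower}, where we also extend it to ranked recommendations.

\subsection{The EFET Is Unknown}\label{sec:general}

We now evaluate one fixed algorithm across values of $\beta$. Fix $\gamma$ and $\sigma$, and write $\psi=\psi_\gamma$. For $y\in[0,y^*]$, define $\ell(y)\in[0,y]$ and $\rho(y)\in[0,1]$ by
\[
\psi(\ell(y))=\min\{\psi(0),\,\sigma\psi(y)\},\qquad \rho(y)=\max\{\psi(y)/\psi(0),\,1/\sigma\},
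\]
with $\ell\equiv0$ when $\sigma=\infty$. Then
\begin{equation}\label{eq:tie}
\rho(y)\,\psi(\ell(y))=\psi(y).
\end{equation}
If $\AC_\gamma$ recommends an opportunity with fill rate $y<y^*$, then $\ell(y)$ is the lowest fill rate of a compatible opportunity that it can have passed over. At that fill rate, the rejected conversion probability is at most $\rho(y)$ times the chosen one.

Let $M$ be the continuous solution on $[0,y^*]$ of the delay equation
\begin{equation}\label{eq:M}
M(y)=1+\int_0^y\rho(s)\,M(\ell(s))\,ds .
\end{equation}
Since $\ell(s)\le s$ and $\rho\le1$, Picard iteration shows that $M$ exists, is unique, and satisfies $1\le M(y)\le e^y$. It is continuously differentiable and strictly increasing. Define
\begin{equation}\label{eq:Gamma}
h^*=\max\{y\in[0,y^*]:\beta M(y)\le1\},\qquad
\Gamma_{\gamma,\sigma}(\beta)=1-\gamma+\beta\big(\gamma e^{h^*}-h^*\big).
\end{equation}
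The function $\gamma e^h-h$ decreases strictly on $[0,y^*]$ to the value $1+\ln\gamma\ge0$. Thus $\Gamma_{\gamma,\sigma}(\beta)\ge L_\gamma(\beta)$, with strict inequality exactly when $\beta>1/M(y^*)$.

\begin{thm}[Lower Bound on the Competitive Ratio of $\AC_\gamma$]\label{thm:lower}
On every instance $\mathcal I$ with EFET $\beta$ and MCPR at most $\sigma$,
\[
\AC_\gamma(\mathcal I)\ \ge\ \frac{\cmin}{\cmin+1}\,\Gamma_{\gamma,\sigma}(\beta)\,\OPT(\mathcal I).
\]
\end{thm}

The next theorem shows that this bound is tight. It applies to every algorithm that offers the same baseline guarantee as $\AC_\gamma$.

\begin{thm}[Matching Upper Bound]\label{thm:rigid}
Let $\gamma\in[1/e,1)$ and $\sigma\in[1,\infty]$. Suppose that an online algorithm $\pi$ satisfies one of the following conditions:
\begin{itemize}
\item[(a)] $\gamma=1/e$ and $\CR(\pi,\beta_0,\sigma)\ge1-1/e$ for some $\beta_0\in[0,1/e)$;
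\item[(b)] $\CR(\pi,\beta',\sigma)\ge L_\gamma(\beta')$ for all $\beta'\ge\gamma$.
\end{itemize}
Then $\CR(\pi,\beta,\sigma)\le\Gamma_{\gamma,\sigma}(\beta)$ for all $\beta\ge\gamma$.
\end{thm}

We prove these theorems in Sections~\ref{sec:lower} and~\ref{sec:rigid}. By Theorem~\ref{thm:tuned}, $\AC_\gamma$ satisfies (b). Using \eqref{eq:known} for $\beta<1/e$, we obtain the following.

\begin{cor}[Exact Ratio and Optimality of $\AC$]\label{cor:exact}
For all $\beta$ and $\sigma$,
\[
\CR(\AC,\beta,\sigma)=\Gamma_{1/e,\sigma}(\beta)=\max\big\{\CR(\pi,\beta,\sigma):\ \CR(\pi,0,\sigma)\ge1-1/e\big\}.
\]
Moreover, $\CR(\AC_\gamma,\beta,\sigma)=\Gamma_{\gamma,\sigma}(\beta)$ for all $\beta\ge\gamma$. No algorithm matches $\AC_\gamma$ throughout $[\gamma,1]$ and beats it somewhere in that range.
\end{cor}

\begin{prop}[Shape of the Guarantee]\label{prop:shape}
\leavevmode
\begin{itemize}
\item[(i)] $\Gamma_{\gamma,1}(\beta)=U(\beta)$ for $\beta\ge\gamma$, and $\Gamma_{\gamma,\infty}(\beta)=\max\{\beta,L_\gamma(\beta)\}$ for all $\beta$.
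\item[(ii)] If $\sigma>1$ and $\gamma<\beta<1$, then $\Gamma_{\gamma,\sigma}(\beta)<U(\beta)$.
\item[(iii)] If $\gamma=1/e$ and $\sigma<\infty$, then the threshold $1/M(1)$, above which $\Gamma_{1/e,\sigma}$ exceeds $1-1/e$, is strictly smaller than $1-1/e$.
\end{itemize}
\end{prop}

By Corollary~\ref{cor:exact} and part (ii), no algorithm attains the whole curve $U$ when $\sigma>1$. In fact, two points are already too many.

\begin{thm}[No Algorithm Is Optimal Twice]\label{thm:two}
Let $\sigma>1$ and $0\le\beta_1<\beta_2<1$ with $\beta_2>1/e$. No online algorithm $\pi$ satisfies $\CR(\pi,\beta_i,\sigma)=U(\beta_i)$ for both $i=1$ and $i=2$.
\end{thm}

Proposition~\ref{prop:shape} and Theorem~\ref{thm:two} are proved in Appendix~\ref{app}.

\subsection{Discussion of Results and Managerial Implications}\label{sec:disc}

\citet{MRSS} observed that an aggregate forecast of external traffic has no worst-case value when sign-ups are deterministic. With heterogeneous conversion probabilities it does have value. For example, take $\beta\approx1-1/e$ and $\sigma=e-1$. The earlier guarantee for $\AC$ is about $0.63$. Evaluating \eqref{eq:M} numerically shows that its true ratio is about $0.65$. A platform that knows $\beta$ obtains about $0.71$, and it keeps this ratio however large $\sigma$ is.

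The forecast need not identify which opportunities will receive external traffic, and small errors have only a second-order cost. For $\beta\ge1/e$, the inequality $\ln x\le x-1$ gives
\[
U(\beta)-L_\gamma(\beta)=\beta\ln(\beta/\gamma)-\beta+\gamma\le(\beta-\gamma)^2/\gamma .
\]
Acting on a forecast does carry a risk. By Corollary~\ref{cor:exact}, any improvement over $\AC$ forces the guarantee below $1-1/e$ in the event that no external traffic arrives.

\section{Proof of Theorems~\ref{thm:tuned} and~\ref{thm:lower}}\label{sec:lower}

We credit the algorithm's sign-ups according to a function $v$ and charge those of $\OPT$ according to a function $p$. Step~1 gives a sufficient condition on this pair. Steps~2 and~3 choose it.

\medskip\noindent\textbf{Step 1: A Bound via Pseudo-Rewards}

\begin{lem}\label{lem:cert}
Let $v:[0,1]\to[0,1]$ be nonincreasing with $v(1)=0$. Put
\[
a=v(0),\qquad V(y)=\int_0^yv(s)\,ds,\qquad p(y)=\big(a-y+V(y)\big)^+,\qquad b=1-a-V(1).
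\]
Suppose that $p\le v$ and $b\ge0$. Suppose also that, whenever $\AC_\gamma$ recommends $j$ to an internal volunteer $t$ of an instance $\mathcal I$, the current fill rates satisfy
\begin{equation}\label{eq:price}
\mu_{j,t}\,v(\FR_j)\ge\mu_{i,t}\,p(\FR_i)\qquad\text{for all }i,
\end{equation}
where the left side is $0$ if nothing is recommended. Then $(1+1/\cmin)\,\AC_\gamma(\mathcal I)\ge(a+b\beta)\,\OPT(\mathcal I)$.
\end{lem}

\begin{proof}
Write $A=\AC_\gamma(\mathcal I)$. Let $Y_i$ be the final fill rate of $i$, and let $I_i$ be the final number of internal sign-ups that filled its capacity. Let $\Lambda$ be the expected sum of the left side of \eqref{eq:price} over all internal volunteers.

Equivalently, $\Lambda$ is the expected sum, over internal sign-ups, of $v$ at the fill rate just before the sign-up. A sign-up for a full opportunity contributes $v(1)=0$. The $(k+1)$st internal sign-up that fills capacity of $i$ finds a fill rate of at least $k/c_i$. Since $v$ is nonincreasing,
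\[
\sum_{k=0}^{I_i-1}v(k/c_i)\le c_iV(I_i/c_i)+v(0)-v(I_i/c_i)\le c_iV(Y_i)+I_i/c_i .
\]
The second inequality uses $I_i/c_i\le Y_i$ and $v(y)\ge p(y)\ge a-y$. Hence
\begin{equation}\label{eq:Lup}
\Lambda\le\sum_ic_i\,\E[V(Y_i)]+A/\cmin .
\end{equation}

Let $x_{i,t}$ be the unconditional probability that $\OPT$ recommends $i$ to internal volunteer $t$. The capacity of $i$ filled by $\OPT$ is $E_i+\min\{c_i-E_i,\text{ internal sign-ups for }i\}$. Write its expectation as $E_i+o_i$, so that $o_i\le c_i-E_i$ and $o_i\le\sum_t\mu_{i,t}x_{i,t}$. The function $p$ is nonincreasing because $v\le1$. Averaging \eqref{eq:price} with the weights $x_{i,t}$ and summing over $t$ therefore gives
\begin{equation}\label{eq:Llow}
\Lambda\ge\sum_io_i\,\E[p(Y_i)].
\end{equation}

The capacity of $i$ filled by the algorithm is $F_i=E_i+(c_i-E_i)Y_i$. This is clear if $i$ is full, and otherwise all $E_i$ external sign-ups filled capacity. As $p\le a$ and $o_i\le c_i-E_i$,
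\begin{align*}
F_i-c_iV(Y_i)+o_i\big(p(Y_i)-a\big)
&\ge(c_i-E_i)\big(Y_i-V(Y_i)+p(Y_i)-a\big)+E_i\big(1-V(Y_i)\big)\\
&\ge E_i\big(1-V(1)\big)=(a+b)E_i .
\end{align*}
Sum over $i$, take expectations, and apply \eqref{eq:Lup} and \eqref{eq:Llow}. This yields
\[
(1+1/\cmin)A\ge a\sum_i(o_i+E_i)+b\sum_iE_i .
\]
The first sum equals $\OPT(\mathcal I)$. The second equals $\beta\sum_ic_i\ge\beta\,\OPT(\mathcal I)$.
\end{proof}

\noindent\textbf{Step 2: Arbitrary Conversion Probabilities}

\smallskip\noindent
Direct integration gives
\begin{equation}\label{eq:ode}
\psi(0)-y+\int_0^y\psi(s)\,ds=\psi(y)\qquad\text{for }0\le y\le y^*.
\end{equation}
Take $v=\psi$. Then $p=\psi$, $a=1-\gamma$ and $b=1-y^*=1+\ln\gamma\ge0$. Condition \eqref{eq:price} is the definition of $\AC_\gamma$. Lemma~\ref{lem:cert} and \eqref{eq:known} now prove Theorem~\ref{thm:tuned}.\qed

\begin{remark}[Ranked Recommendations]
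Suppose that the platform shows a ranking $S$, and that volunteer $t$ then signs up for at most one opportunity, choosing $i$ with probability $\phi_{i,t}(S)$. Let the algorithm maximize $\sum_i\phi_{i,t}(S)\psi_\gamma(\FR_i)$. The proof above still applies with $v=p=\psi$. One lets $\Lambda$ be the expected sum of these maxima and replaces $\mu_{i,t}x_{i,t}$ by the probability that $t$ signs up for $i$ under $\OPT$. Thus the bound in Theorem~\ref{thm:tuned} holds for every choice model. The earlier guarantee in this generality was $\max\{\beta,e^{-1/\cmin}(1-1/e)\}$ \citep[Appendix~C]{MRSS}.
\end{remark}

\noindent\textbf{Step 3: Using the Bound on the MCPR}

\smallskip\noindent
If $h^*=y^*$, then Theorem~\ref{thm:lower} follows from Theorem~\ref{thm:tuned}. Otherwise $\beta M(h^*)=1$. Put $\tau=\ell(h^*)$ and $\theta=\psi(\tau)/M(\tau)$, and define
\[
g(y)=\begin{cases}1-\theta M(y)/\psi(y),&y\le\tau,\\0,&y>\tau,\end{cases}
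\qquad
v(y)=\begin{cases}\psi(y)\,g(\ell(y)),&y\le y^*,\\0,&y>y^*.\end{cases}
\]
Both functions are nonincreasing and take values in $[0,1]$. By \eqref{eq:tie} and \eqref{eq:M}, we have $v=\psi-\theta M'$ on $[0,h^*]$ and $v=0$ on $[h^*,1]$. Thus $a=1-\gamma-\theta$, and \eqref{eq:ode} gives
\begin{equation}\label{eq:p}
a-y+V(y)=\psi(y)-\theta M(y)\qquad\text{for }0\le y\le h^*.
\end{equation}
The left side is nonincreasing on $[0,1]$ and vanishes at $\tau\le h^*$. Therefore $p=\psi g$, and $p\le v$ because $\ell(y)\le y$.

To check \eqref{eq:price}, we may assume that its right side is positive. Then
\[
\mu_{j,t}\,\psi(\FR_j)\ge\mu_{i,t}\,\psi(\FR_i)>0 .
\]
Since $\mu_{j,t}\le\sigma\mu_{i,t}$, it follows that $\psi(\FR_i)\le\sigma\psi(\FR_j)$, and so $\FR_i\ge\ell(\FR_j)$. Hence $g(\ell(\FR_j))\ge g(\FR_i)$. Multiplying this inequality by the displayed one gives \eqref{eq:price}.

Finally, \eqref{eq:p} at $y=h^*$ shows that $b=\gamma e^{h^*}-h^*+\theta M(h^*)\ge0$. As $\beta M(h^*)=1$, we obtain $a+b\beta=\Gamma_{\gamma,\sigma}(\beta)$. Lemma~\ref{lem:cert} proves Theorem~\ref{thm:lower}.\qed

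\section{Proof of Theorem~\ref{thm:rigid}}\label{sec:rigid}

The case $\beta=1$ is trivial. The case $\sigma=1$ follows from \eqref{eq:known} and Proposition~\ref{prop:shape}(i). So fix $\sigma>1$, a rational $\beta\in[\gamma,1)$, and $h\in(0,h^*)$. Then $h<y^*$ and $\beta M(h)<1$. We will show that
\begin{equation}\label{eq:goal}
\CR(\pi,\beta,\sigma)\le1-\gamma+\beta(\gamma e^h-h).
\end{equation}
Letting $h\uparrow h^*$ then proves the theorem.

The idea is as follows. Each volunteer offers a near-tie between a group $G$, which $\AC_\gamma$ prefers, and a group $B$, which the benchmark fills. To force an arbitrary algorithm to choose $G$, we keep available a second continuation of the instance. In it, the benchmark uses the same volunteers on a random part of $G$, and the baseline guarantee is tight. This threat wears out, because that part of $G$ can receive no further volunteers. We renew it by reassigning the past volunteers to $B$. Doing so concedes a little slack to the algorithm, so the next near-ties have a much wider margin, against which the slack is negligible.

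\medskip\noindent\textbf{Step 1: Building Blocks}

\smallskip\noindent
We construct random instances with $N$ opportunities, each of capacity $c$. The randomness is independent of the algorithm. Fix a small $\omega>0$ with $1/\omega$ an integer, and put $z_j=j\omega$. For bookkeeping, each opportunity has an integer \emph{level}, initially $0$. We write $z(i)=z_j$ when $i$ is at level $j$.

\begin{itemize}
\item A \emph{batch} $(G,B,r,s)$, where $G$ and $B$ are disjoint, consists of $sc$ internal volunteers. Their conversion probability is $1$ on $G$, $r$ on $B$, and $0$ elsewhere.
\item A \emph{move} of a set $G$ at level $j$ is a batch with $s=\omega|G|$. After the batch, all of $G$ goes to level $j+1$, and a uniformly random subset of $\omega|G|$ members is \emph{marked}. A clairvoyant policy can use the batch to fill exactly the marked members.
\item A \emph{sweep to level $J$} of a set of opportunities runs through $j=0,\dots,J-1$. For each $j$ it moves, with $B=\emptyset$, all members that are at level $j$ and have not been marked during the sweep.
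\item Each instance ends with a set $W$ of opportunities, each of which receives $c$ \emph{closing volunteers} compatible only with it. We may label any of them as external. The EFET can thus be any multiple of $1/(Nc)$ up to $|W|/N$.
\end{itemize}

All set sizes below are deterministic rational multiples of $N$. We choose $N$, and then $c$, divisible enough that all counts are integers. The capacity $c\ge\omega^{-2}$ is chosen last and can be arbitrarily large.

For $j\le J$, let $q_j=1-(1-\omega)^{J-j}$, and write $q(i)=q_j$ when $i$ is at level $j$. Then
\begin{equation}\label{eq:q}
q_j-q_{j+1}=\omega(1-q_{j+1}).
\end{equation}
An opportunity that enters a sweep to level $J$ at level $j$ is marked in it with probability $q_j$. Its expected final value of $z$ is
\begin{equation}\label{eq:sweep}
z_j+\omega\sum_{l=0}^{J-j-1}(1-\omega)^l=z_j+q_j .
\end{equation}

In our constructions, opportunities fall into classes of deterministic size according to their level and status. Each random choice is a uniform subset of prescribed size from one class, and the sets $G$ and $B$ of a batch each lie in one class. Consequently, given the choices made before a batch arrives, every member of $G$ ends outside $W$ with the same deterministic probability $w_G$. The same holds for $B$, with a probability $w_B$ that we set to $0$ if $B=\emptyset$.

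Define the \emph{deviation} $d$ of a batch so that $dc$ is the expected number of its volunteers whom $\pi$ does not send to $G$.

\begin{lem}[Accounting]\label{lem:acc}
For such a random instance $\mathcal I$,
\[
\frac{\E[\pi(\mathcal I)]}{c}\le|W|+\sum_{\rm batches}\big[s\,w_G+d\,(r\,w_B-w_G)\big].
\]
Moreover, $\sum_{\rm moves}s\,w_G=\E\big[\sum_{i\notin W}z(i)\big]$, where levels are taken at the end.
\end{lem}

\begin{proof}
The filled capacity is at most $c|W|$ plus the number of sign-ups outside $W$. In expectation, a batch yields $(s-d)c$ sign-ups in $G$ and at most $rdc$ in $B$. Given the earlier choices, these sign-ups are independent of the later choices that determine $W$. This proves the inequality. The identity holds because a move adds $\omega$ to $z(i)$ for each $i\in G$.
\end{proof}

\noindent\textbf{Step 2: Constructing the Arrival Sequence}

\smallskip\noindent
Let $K$ be a large integer, so that in particular $(1-K^{-2})\sigma\ge1$. Set
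\[
\kappa=\psi(h)/2,\qquad \eps_K=K^{-2},\qquad \eps_{k-1}=\frac{\kappa\,\eps_k^2}{K+1}\quad(k=K,\dots,1),
\]
and take $\omega\le\eps_0/4$. Let $H=\lfloor h/\omega\rfloor$, and let $J$ be the largest integer with $(1-\omega)^J\ge\gamma$. From $\omega\le-\ln(1-\omega)\le\omega/(1-\omega)$ and $0\le e^{-\omega}-(1-\omega)\le\omega^2/2$, we get
\begin{equation}\label{eq:grid}
\gamma\le1-q_0\le\gamma+\omega,\qquad y^*-2\omega\le z_J\le y^*,\qquad |q_j-\psi(z_j)|\le3\omega\quad(j\le J).
\end{equation}
Since $y^*-h\ge\psi(h)=2\kappa$ and $3\omega\le\kappa$, we have $H<J$ and $q_H\ge\kappa$.

The discrete versions of $\ell$, $\rho$ and $M$ are defined for $j\le H$ by
\[
j^-=\min\{l\ge0:\ q_l\le(1-\eps_K)\sigma q_j\},\qquad r_j=\frac{q_j}{q_{j^-}},\qquad M_j=1+\omega\sum_{l<j}r_lM_{l^-}.
\]
Then $j^-\le j$, and $1/\sigma\le(1-\eps_k)r_j\le r_j\le1$ for all $k$.

\begin{lem}\label{lem:conv}
$M_H\to M(h)$ as $K\to\infty$.
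\end{lem}

\begin{proof}
By \eqref{eq:q}, $q_{j^-}$ is within $\omega$ of $\min\{q_0,(1-\eps_K)\sigma q_j\}$. By \eqref{eq:grid}, it follows that $\psi(z_{j^-})-\psi(\ell(z_j))\to0$ uniformly in $j\le H$. We have $|\psi'|\ge\gamma$ on $[0,y^*)$ and $q_{j^-}\ge\kappa$. Hence $z_{j^-}-\ell(z_j)\to0$ and $r_j-\rho(z_j)\to0$ uniformly. Approximating \eqref{eq:M} by Riemann sums gives
\[
M(z_j)=1+\omega\sum_{l<j}r_lM(z_{l^-})+o(1)
\]
uniformly in $j\le H$. So $\Delta_j=\max_{l\le j}|M_l-M(z_l)|$ satisfies $\Delta_j\le o(1)+\omega\sum_{l<j}\Delta_l$. This gives $\Delta_H\le(1+\omega)^Ho(1)=o(1)$.
\end{proof}

Next, define numbers $n_0,\dots,n_H\ge0$ with sum $1$ by
\begin{equation}\label{eq:n}
n_j=\sum_{l<H:\ l^-=j}\omega\,r_l\,m_l\quad(j<H),\qquad\text{where } m_l=\sum_{u>l}n_u .
\end{equation}
Because $l^-\le l$, this is a backward recursion starting from $n_H$, which is fixed by the normalization. The definitions give
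\[
\sum_{j\le H}n_jM_j=1+\omega\sum_{l<H}r_lm_lM_{l^-}=1+\sum_{j<H}n_jM_j ,
\]
so $n_H=1/M_H$.

Let $\lambda\in[0,1]$ be a rational number, to be chosen in Step~4. Initially $\lambda N$ opportunities are \emph{active}, and the others wait at level $0$. We run $K$ \emph{epochs}. Epoch $k$ begins by erasing all marks. It then does the following for $j=0,\dots,H$.
\begin{enumerate}
\item Among the unmarked active opportunities at level $j$, choose a uniformly random fraction $n_j/(n_j+m_j)$. These become \emph{parked} and are no longer active. Let $G$ be the rest. At $j=H$ all are parked.
\item If $j<H$, choose a uniformly random set $B$ of $\omega r_j|G|$ parked opportunities at level $j^-$ that have not been used, and declare them \emph{used}. Move $G$ with the batch $\big(G,B,(1-\eps_k)r_j,\omega|G|\big)$.
\end{enumerate}
Every batch respects the bound $\sigma$ on the MCPR. If a batch of epoch $k$ is split evenly over $B$, each member receives a binomial number of sign-ups with mean $(1-\eps_k)c$ and variance at most $c$. Its expected filled capacity is then at least
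\begin{equation}\label{eq:fill}
(1-\eps_k)c-\sqrt c\ \ge\ (1-\eps_k-\omega)c .
\end{equation}

\begin{lem}[Properties of the Epochs]\label{lem:epochs}
The sets $B$ can always be chosen. After epoch $K$, at least $(1-1/K)\lambda N/M_H$ opportunities are parked at level $H$, and none of them is used. Initially and after every epoch,
\begin{equation}\label{eq:inv}
\sum_iz(i)+\sum_{i\ \rm unused}q(i)\le Nq_0,\qquad \sum_{i\ \rm unused}\big(1-q(i)\big)\ge N(1-q_0).
\end{equation}
\end{lem}

\begin{proof}
Let $P_k(j)=\Pr[\mathrm{Bin}(j,\omega)<k]$, which is nonincreasing in $j$. Each mark delays an active opportunity by one epoch. So in epochs $1,\dots,k$, exactly $\lambda Nn_jP_k(j)$ opportunities are parked at level $j$, and $\lambda Nm_lP_k(l)$ are moved from level $l$. By \eqref{eq:n}, the number needed at level $j$ in these epochs is
\[
\lambda N\sum_{l<H:\ l^-=j}\omega r_lm_lP_k(l)\le\lambda Nn_jP_k(j).
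\]
Within an epoch, parking at level $j$ precedes every request for that level, so the supply suffices. Level $H$ is never requested, and $P_K(H)\ge1-1/K$ by Markov's inequality.

Both relations in \eqref{eq:inv} start as equalities. By \eqref{eq:q}, a move from level $j$ and the accompanying choice of $B$ change the two left sides by
\[
\omega|G|\big(q_{j+1}-r_jq_{j^-}\big)\le0\qquad\text{and}\qquad \omega|G|\big(1-q_{j+1}-r_j(1-q_{j^-})\big)\ge0 .
\]
The signs follow from $r_jq_{j^-}=q_j$, $r_j\le1$ and $q_{j+1}\le q_j\le q_{j^-}$.
\end{proof}

\noindent\textbf{Step 3: Forcing the Algorithm's Recommendations}

\smallskip\noindent
Let $ND_k$ be the total deviation of the batches in epoch $k$. Since $\pi$ is online, $D_k$ does not depend on what follows that epoch.

\begin{lem}\label{lem:force}
If $c$ is large enough, then $D_k\le\eps_k$ for $k=1,\dots,K$.
\end{lem}

\begin{proof}
Define a test instance $\mathcal T_k$ as follows. Run epochs $1,\dots,k$. Set aside the opportunities that were used before epoch $k$ and those that were marked in epoch $k$. Sweep all the others to level $J$, including those used in epoch $k$. Let $W$ be the set that the sweep leaves unmarked, and put $\beta_k=|W|/N$.

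A clairvoyant policy can send the batches before epoch $k$ to their sets $B$. It can send each later batch to the opportunities that are marked after it. The closing volunteers fill $W$. This covers every opportunity exactly once, so by \eqref{eq:fill} every realization satisfies
\begin{equation}\label{eq:opttest}
\OPT(\mathcal T_k)\ge(1-\eps_{k-1}-\omega)Nc .
\end{equation}

Consider an opportunity that is unused at the start of epoch $k$. During that epoch and the sweep together, it is moved until it is marked or reaches level $J$, just as in a single sweep. This has two consequences.

First, \eqref{eq:sweep} and \eqref{eq:inv} show that $\E[\sum_iz(i)]\le Nq_0$ at the end, and that $\beta_k\ge1-q_0\ge\gamma$. All of $W$ is at level $J$, so \eqref{eq:grid} gives
\[
|W|+\E\Big[\sum_{i\notin W}z(i)\Big]\le N\big(q_0+\beta_k(1-z_J)\big)\le N\big(L_\gamma(\beta_k)+2\omega\big).
\]
Second, a move from level $j$ in epoch $k$ has $w_G=q_j$ and $w_B=q_{j^-}$. In Lemma~\ref{lem:acc}, its deviation therefore has coefficient
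\[
(1-\eps_k)r_jq_{j^-}-q_j=-\eps_kq_j\le-\kappa\eps_k .
\]
The coefficient is at most $1$ in earlier epochs and at most $0$ in the sweep. Hence
\begin{equation}\label{eq:algtest}
\frac{\E[\pi(\mathcal T_k)]}{Nc}\le L_\gamma(\beta_k)+2\omega+\sum_{l<k}D_l-\kappa\eps_kD_k .
\end{equation}

Under condition (b), label all closing volunteers as external, so that the EFET is $\beta_k\ge\gamma$. Under condition (a), $L_\gamma$ is the constant $1-1/e$, and we label them so that the EFET is $\beta_0<\beta_k$. The numbers $\beta_k$ do not depend on $c$. In either case, for large $c$ every realization satisfies $\pi(\mathcal T_k)\ge(L_\gamma(\beta_k)-\omega)\OPT(\mathcal T_k)$. Combining this with \eqref{eq:opttest} and \eqref{eq:algtest} gives
\[
\kappa\eps_kD_k\le4\omega+\eps_{k-1}+\sum_{l<k}D_l .
\]
By induction on $k$, the right side is at most $(K+1)\eps_{k-1}=\kappa\eps_k^2$.
\end{proof}

\noindent\textbf{Step 4: Bounding the Competitive Ratio}

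\smallskip\noindent
The hard instance $\mathcal I$ begins with all $K$ epochs. It then sweeps to level $J$ every unused opportunity that is not parked at level $H$. The set $W$ consists of the opportunities parked at level $H$ and those that the sweep leaves unmarked.

The fraction $|W|/N$ is an affine function of $\lambda$ with rational coefficients. At $\lambda=0$ it equals $1-q_0\le\beta+\omega$. At $\lambda=1$ it is at least $(1-1/K)/M_H$, which exceeds $\beta$ for large $K$ by Lemma~\ref{lem:conv}. We can therefore choose a rational $\lambda$ with
\[
\beta\le|W|/N\le\beta+\omega .
\]
Label the closing volunteers so that the EFET is exactly $\beta$.

A clairvoyant policy can send every batch of the epochs to its set $B$, and every batch of the sweep to the opportunities marked after it. By \eqref{eq:fill}, every realization has $\OPT(\mathcal I)\ge(1-\eps_K-\omega)Nc$.

By \eqref{eq:sweep}, \eqref{eq:inv} and $q_J=0$, the final levels satisfy $\E[\sum_iz(i)+\sum_{i\in W}q(i)]\le Nq_0$. Each member of $W$ is at level $H$ or $J$, and $z_j+q_j$ is nondecreasing in $j$ by \eqref{eq:q}. Thus
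\[
|W|+\E\Big[\sum_{i\notin W}z(i)\Big]\le Nq_0+|W|\,(1-z_H-q_H),
\]
where $1-z_H-q_H\ge1-z_J\ge0$. In Lemma~\ref{lem:acc}, deviations have coefficient at most $1$ in the epochs and at most $0$ in the sweep. By Lemma~\ref{lem:force}, they add at most $NK\eps_K=N/K$. So for arbitrarily large $c$, some realization satisfies
\[
\frac{\pi(\mathcal I)}{\OPT(\mathcal I)}\le\frac{1-\gamma+(\beta+\omega)(1-z_H-q_H)+1/K}{1-\eps_K-\omega}.
\]
The right side is therefore an upper bound on $\CR(\pi,\beta,\sigma)$. As $K\to\infty$, we have $1-z_H-q_H\to1-h-\psi(h)=\gamma e^h-h$. This proves \eqref{eq:goal}, and with it Theorem~\ref{thm:rigid}.\qed

\section{Conclusion}

For large capacities, heterogeneous conversion probabilities do not lower the best ratio attainable at a given EFET. They do make that ratio depend on knowing the EFET. A platform that lacks this knowledge and insists on the $1-1/e$ guarantee can do no better than $\AC$, whose ratio we have determined exactly.

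Two questions remain open. We have not described every curve of guarantees that a single algorithm can achieve; for example, we do not know which algorithm minimizes the largest gap to $U$. Our results are also tight only for large capacities. The finite-capacity problem contains online matching with stochastic rewards, whose optimal ratio is unknown.

\appendix
\section{Omitted Proofs of Section~\ref{sec:results}}\label{app}

\subsection{Proof of Proposition~\ref{prop:shape}}

(i) If $\sigma=1$, then $M(y)=e^y$. For $\beta\ge\gamma$ we get $h^*=\ln(1/\beta)$, and \eqref{eq:Gamma} gives $1+\beta\ln\beta$. If $\sigma=\infty$, then $M(y)=1+(y-\gamma e^y+\gamma)/(1-\gamma)$, so
\[
\Gamma_{\gamma,\infty}(\beta)=\beta+(1-\gamma)\big(1-\beta M(h^*)\big).
\]
This is at least $\beta$, with equality if $h^*<y^*$. It is also at least $L_\gamma(\beta)$, with equality if $h^*=y^*$.

(ii) If $\sigma>1$, then $\rho<1$ on $(0,y^*]$, so $M(y)<e^y$ for $y>0$. Since $0<\ln(1/\beta)<y^*$, it follows that $h^*>\ln(1/\beta)$. The claim follows because $\gamma e^h-h$ is strictly decreasing on $[0,y^*]$.

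(iii) We have $M\ge1$ and $\rho\ge\psi/\psi(0)$. For finite $\sigma$, the second inequality is strict near $y^*=1$. Hence $M(1)>1+\int_0^1\psi(s)\,ds/\psi(0)=e/(e-1)$.\qed

\subsection{Proof of Theorem~\ref{thm:two}}

If $\beta_1<1/e$, apply Theorem~\ref{thm:rigid}(a) and Proposition~\ref{prop:shape}(ii). So assume $\beta_1>1/e$, and write $\psi_i=\psi_{\beta_i}$. For small $x>0$, the ratio $\psi_\gamma(x)/\psi_\gamma(0)=1-\gamma(e^x-1)/(1-\gamma)$ is strictly decreasing in $\gamma\in[\beta_1,\beta_2]$, and it tends to $1$ as $x\to0$. We can therefore fix rationals $x\in(0,\ln(1/\beta_2))$ and $r$ with
\begin{equation}\label{eq:conflict}
\frac1\sigma\le\frac{\psi_2(x)}{\psi_2(0)}<r<\frac{\psi_1(x)}{\psi_1(0)}.
\end{equation}

We use the building blocks from Step~1 of Section~\ref{sec:rigid}. Let $\delta>0$ be a small rational, and take $\omega\le\delta^2$ with $x/\omega$ an integer. The constants in $O(\cdot)$ depend only on $\beta_1$, $\beta_2$, $x$ and $r$.

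The two instances share a prefix. Sweep half of the opportunities to level $x/\omega$. Let $G$ be those left unmarked, and let $B$ be the other half. Then send the batch $(G,B,r,\delta N)$ without changing any level. Let its deviation be $DN$, so that $0\le D\le\delta$.

In $\mathcal I_1$, set aside $\delta N$ uniformly random members of $G$. In $\mathcal I_2$, instead set aside $r\delta N$ uniformly random members of $B$. In $\mathcal I_i$, sweep the rest of $G\cup B$ to the largest level $J$ that leaves at least $\beta_iN$ of them unmarked. For small $\delta$, this level exceeds $x/\omega$. The unmarked ones form $W$, and we label the closing volunteers so that the EFET is $\beta_i$. A clairvoyant policy can send the special batch to the opportunities set aside, so $\OPT(\mathcal I_i)\ge(1-\omega)Nc$.

Fix $i$ and put $u=(1-\omega)^J$. By construction, $|W|/N$ equals both $\beta_i+O(\omega)$ and $u+O(\delta)$. Also $z_J=-\ln u+O(\omega)$. It follows that $q_{x/\omega}$ and the weight $w_G$ of the special batch both equal $\psi_i(x)+O(\delta)$. Likewise, $q_0$ and $w_B$ both equal $\psi_i(0)+O(\delta)$.

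If nothing were set aside, \eqref{eq:sweep} would give an expected final sum of $z$-values equal to $N(1-u)$. Setting opportunities aside lowers this sum by $NR_i$, where
\[
R_1=\delta\psi_1(x)+O(\delta^2),\qquad R_2=r\delta\psi_2(0)+O(\delta^2).
\]
Lemma~\ref{lem:acc} now gives
\[
\frac{\E[\pi(\mathcal I_i)]}{Nc}\le1-u+\beta_i(1+\ln u)-R_i+(\delta-D)\psi_i(x)+Dr\psi_i(0)+O(\delta^2).
\]
The expression $1-u+\beta_i(1+\ln u)$ is largest at $u=\beta_i$, where it equals $U(\beta_i)$. Hence
\begin{align*}
\E[\pi(\mathcal I_1)]/(Nc)&\le U(\beta_1)-D\,\big(\psi_1(x)-r\psi_1(0)\big)+O(\delta^2),\\
\E[\pi(\mathcal I_2)]/(Nc)&\le U(\beta_2)-(\delta-D)\big(r\psi_2(0)-\psi_2(x)\big)+O(\delta^2).
\end{align*}
The factors multiplying $D$ and $\delta-D$ are positive by \eqref{eq:conflict}, and one of $D$ and $\delta-D$ is at least $\delta/2$. Fix $\delta$ small enough. Then for at least one $i$, there are realizations with arbitrarily large $c$ whose ratio is below $U(\beta_i)$ by a fixed positive amount. Thus $\CR(\pi,\beta_i,\sigma)<U(\beta_i)$.\qed

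\end{document}
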